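# QUADRATIC FIELDS WITH 2-CLASS FIELD TOWER OF LENGTH 4

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that infinitely many real quadratic fields have a finite Hilbert 2-class field tower of length exactly 4. We also construct infinitely many imaginary quadratic fields whose 2-class field tower has length at least 4, and deduce from a recent pro-modularity theorem that these towers are finite as well.

## 1. Introduction

Let $k$ be a number field, $p$ a prime, and $\mathrm{Cl}_p(k)$ the $p$-part of the class group of $k$. Write $k^1$ for the maximal abelian $p$-extension of $k$ that is unramified at all finite and infinite places. Iterating this construction gives the $p$-class field tower

$$k=k^0\subseteq k^1\subseteq k^2\subseteq\cdots\subseteq k^\infty=\bigcup k^n .$$

Its length is the least $n$ with $k^n=k^\infty$, that is, the derived length of $\mathrm{Gal}(k^\infty/k)$. Golod and Shafarevich [8] showed that the tower can be infinite. By a theorem of Ozaki [15], every finite length occurs if the degree of $k$ is unrestricted.

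For quadratic fields, long finite towers have been hard to find. Benjamin, Lemmermeyer and Snyder [2] looked for length 3 among the imaginary quadratic fields with $\mathrm{Cl}_2(k)\simeq(2,2,2)$ and $\operatorname{rank}\mathrm{Cl}_2(k^1)=2$, and proved that the length there is always 2. The first example of length 3 is Bush's field $\mathbb{Q}(\sqrt{-445})$, see [4]. Further examples were found with computer assistance by Nover [13] for $p=2$ and by Bush and Mayer [5] for $p=3$; see [11] for a survey. Bartholdi and Bush [1] constructed candidate Galois groups of unbounded derived length, without realizing them. Mayer [12] argues that certain 3-class field towers have at least four stages by excluding the groups of smaller derived length, which does not decide whether these towers are finite. To our knowledge, no quadratic field has been shown to have a finite $p$-class field tower of length greater than 3, for any $p$.

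In this article we take $p=2$ and construct infinitely many such fields. We start from the construction of infinite towers by Schmithals [18] and Schoof [19]. There one takes a real quadratic field $F$ and a prime $q$ inert in $F$; the ideal $(q)$ splits completely in $H=F^1$, and this produces many generators for the tower group over $H$. When $(H:F)\geq16$, the Golod–Shafarevich inequality applies to the resulting imaginary fields. We work just below this bound, with $(H:F)=8$. The tower group $U$ over $H$ is then generated by eight involutions. We show that its quadratic relations can be prescribed by Chebotarev's theorem. We choose them so that they make $U$ small, but spare one commutator lying in the third derived group.

The results are stated in Section 2. Sections 3 and 4 produce the primes $q$. In Section 5 we describe the lower central series of $U$ by quadratic forms over $\mathbb{F}_2$, and in Section 6 we do the linear algebra. No machine computation is used.

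## 2. The Main Results

Throughout, $p_1\equiv p_2\equiv1 \bmod 4$ are primes such that $F=\mathbb{Q}(\sqrt{p_1p_2})$ has 2-class number 8 and a unit of norm $-1$. We put $H=F^1$.

**Theorem 1.** *Let $\ell\equiv3\bmod4$ be a prime that splits completely in $H$. There is a set of primes $q\equiv 3\bmod 4$ of positive lower density for which the real quadratic field $k=\mathbb{Q}(\sqrt{p_1p_2\ell q})$ satisfies*

$$k^3\neq k^4=k^\infty .$$

*For these fields $H\subset k^\infty$, and $U=\mathrm{Gal}(k^\infty/H)$ has $U/U'$ elementary of order $2^8$ and $U'\simeq(2,2,2,2,2,2^n)$ for some $n\geq1$. In particular $(k^\infty:k)=2^{16+n}$.*

**Corollary 1.** *For infinitely many primes $q$, the 2-class field tower of $\mathbb{Q}(\sqrt{5\cdot 211\cdot 541\,q})$ has length exactly 4.*

*Proof.* Let $F=\mathbb{Q}(\sqrt{2705})$, where $2705=5\cdot541$. The unit $52+\sqrt{2705}$ has norm $-1$. By genus theory, $\mathrm{Cl}_2(F)$ is therefore cyclic and the prime $\mathfrak p$ above 5 has order 2 in it. The integer $\frac12(55+\sqrt{2705})$ has norm 80 and is not divisible by 2, so it generates $\mathfrak a^4\mathfrak p$ for a prime $\mathfrak a$ above 2. Hence the class of $\mathfrak a$ has order 8. It is not a square, because $(5/2)=-1$, so it generates $\mathrm{Cl}_2(F)$. Finally, $211=54^2-2705$ splits into principal primes in $F$, and thus splits completely in $H$. □

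**Theorem 2.** *There is a set of primes $q\equiv3\bmod4$ of positive lower density for which the imaginary quadratic field $k=\mathbb{Q}(\sqrt{-p_1p_2q})$ has the following properties.*

(1) *$k^3\neq k^4$.*

(2) *If $k^\infty/k$ is infinite, then there is a continuous, odd, irreducible representation $\rho:G_{\mathbb Q}\to\mathrm{GL}_2(\overline{\mathbb Q}_2)$ with infinite image which is unramified at almost all primes and has finite image on the inertia group at 2.*

The Fontaine–Mazur conjecture forbids such a $\rho$, and this case of it follows from two results. Let $\rho:G_{\mathbb Q}\to\mathrm{GL}_2(\overline{\mathbb Q}_2)$ be continuous, irreducible and unramified at almost all primes.

* If $\rho$ is odd, then it is pro-modular, that is, it occurs in the completed Hecke algebra of some odd tame level (OpenAI [14]).
* If $\rho$ is pro-modular and is Hodge–Tate at 2 with weights $0,0$, then it comes from a modular form of weight one, and so has finite image (Pan [16], extended to all residual representations by Paškūnas and Tung [17]).

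A representation with finite inertia at 2 has Hodge–Tate weights $0,0$. Hence:

**Corollary 2.** *The fields in Theorem 2 have finite 2-class field towers of length at least 4. In particular, this holds for $\mathbb{Q}(\sqrt{-2705\,q})$ for infinitely many primes $q$.*

Corollary 2 is the only statement here that depends on the preprint [14]. Weight one modularity was used in the same way by Luo [10] for odd $p$. We do not determine the exact lengths in Corollary 2, and we do not know whether they are bounded.

The two families are treated together, as *Case R* and *Case I*. Table 1 summarizes them; the type $(t,u,y)$ is defined in Section 3, and $U_n$ is the lower central series of $U$.

TABLE 1

| Case | $t$ | $u$ | $y$ | rank $U_2/U_3$ | rank $U_3/U_4$ | length |
|---|---|---|---|---|---|---|
| R | $x_7+x_0+x_1$ | $x_0+x_4$ | $x_3+x_5$ | 6 | $\leq1$ | $4$ |
| I | $x_0+x_1+x_4$ | $0$ | $x_1+x_2+x_6+x_7$ | 10 | $\leq4$ | $\geq4$ |

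## 3. Units and Quadratic Characters of $H$

The narrow 2-class group of $F$ is cyclic of order 8 and equals $\mathrm{Cl}_2(F)$. Hence $H$ is totally real of degree 16 and has odd narrow class number. Let $h$ be its class number.

The group $D=\mathrm{Gal}(H/\mathbb{Q})$ is dihedral of order 16. Fix a generator $z$ of $\mathrm{Gal}(H/F)$ and a reflection $\sigma_0$, and put $\sigma_j=z^j\sigma_0$. Indices are read modulo 8. Let $R_j$ be the set of primes of $H$ with inertia group $\langle\sigma_j\rangle$. These sets are disjoint and consist of divisors of $p_1p_2$, and $\sigma_0R_j=R_{-j}$. None of them is empty, because the inertia groups generate $D$ and a single conjugacy class of reflections does not.

In Case R let $\Omega$ be the set of primes of $H$ above $\ell$. In Case I let $\Omega$ be the set of real places of $H$. In both cases $D$ permutes $\Omega$ simply transitively; fix $w_0\in\Omega$.

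Let $E$ be the unit group of $H$, and $E_w$ that of the completion $H_w$, with $E_w=\mathbb{R}^\times$ for real $w$. Quadratic characters take values in $\mathbb F_2$, and Galois characters are identified with idele class characters. The symbol $[\,\cdot\,/\mathfrak q]\in\mathbb F_2$ is the additive quadratic residue symbol.

**Lemma 1.** (1) *The map $E/E^2\to\prod_{w\in\Omega}E_w/E_w^2$ is an isomorphism.*

(2) *Given quadratic characters of the groups $E_w$ for all $w\notin\Omega$, almost all trivial, there is a unique quadratic character of $H$ with these restrictions.*

*Proof.* Both groups in (1) have order $2^{16}$. Since the narrow class number is odd, units of all signatures exist, and this settles Case I. In Case R, the target is isomorphic to the local ring $\mathbb F_2[D]$ as a $D$-module. A unit $\varepsilon$ that is negative at exactly one place has norm $-1$, so $\sum_{w\in\Omega}[\varepsilon/w]=[-1/\ell]=1$. Its image therefore generates the target.

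As $h$ is odd, the idele class group modulo squares is the quotient of $\prod_wE_w/E_w^2$ by the image of $E$. By (1), the product over $w\notin\Omega$ maps isomorphically onto this quotient. This gives (2). □

Using Lemma 1(1), we fix the following elements of $H$:

* a unit $\eta$ that is a square at every place of $\Omega$ except $w_0$, where it is not;
* in Case R, a generator $\varpi$ of the ideal $w_0^h$ that is a square at the other places of $\Omega$;
* for $j=1,2,3$, a generator $\theta_j$ of $\prod_{\mathfrak p\in R_j}\mathfrak p^h$ that is a square at all places of $\Omega$.

The norm $N_{H/\mathbb Q}\,\eta$ is not a square in $\mathbb Q_\ell$ (Case R) or in $\mathbb R$ (Case I), so it equals $-1$.

Now let $\mathfrak q_0\notin\Omega$ be a prime of $H$, not dividing $2p_1p_2$, whose Frobenius in $D$ is $\sigma_0$. The rational prime $q$ below it has the eight prime divisors $\mathfrak q_i=z^i\mathfrak q_0$, and $\sigma_j\mathfrak q_i=\mathfrak q_{j-i}$. By Lemma 1 there is a unique quadratic character $f_i$ of $H$ that is ramified at $\mathfrak q_i$ and at no other place outside $\Omega$. By uniqueness, $D$ permutes the $f_i$ as it permutes the $\mathfrak q_i$.

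Let $M\simeq\mathbb F_2^8$ be the Galois group of the extension of $H$ cut out by $f_0,\dots,f_7$, and let $x_0,\dots,x_7$ be the dual basis. Then $x_i$ generates the inertia group of $\mathfrak q_i$, and

$$zx_i=x_{i+1},\qquad\sigma_jx_i=x_{j-i}.$$

Let $t,u\in M$ be the local Artin symbols of $\eta$ and $\varpi$ at $w_0$; in Case I put $u=0$. The inertia group of $w_0$ in $M$ is $\langle t\rangle$, and its decomposition group is $\langle t,u\rangle$. The decomposition group of $\mathfrak q_0$ is $\langle x_0,y\rangle$, where

$$y=\sum_{j\neq0}a_jx_j,\qquad a_j=f_j(\mathrm{Frob}_{\mathfrak q_0}).$$

We regard $t,u,y$ as vectors in $\mathbb F_2^8$ and call $(t,u,y)$ the *type* of $\mathfrak q_0$. The product formula, applied to $\eta$, $\varpi$ and $\theta_j$, gives

$$(1)\qquad f_i(t)=[\eta/\mathfrak q_i],\qquad f_i(u)=[\varpi/\mathfrak q_i]\ \ \text{(Case R)},\qquad\sum_{\mathfrak p\in R_j}f_0(\mathrm{Frob}_{\mathfrak p})=[\theta_j/\mathfrak q_0].$$

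## 4. Primes of Prescribed Type

The $a_j$ are residue symbols between conjugate primes, that is, spins in the sense of Friedlander, Iwaniec, Mazur and Rubin [7]. In general Chebotarev's theorem gives no control over spins. As observed in [7], spins attached to involutions are an exception, and in our situation any two of the $\mathfrak q_i$ are interchanged by an involution. We need the following form of this observation.

**Lemma 2.** *We have $a_{-j}=a_j$ and $a_4=0$. For $j=1,2,3$,*

$$a_j=[\theta_j/\mathfrak q_0]+s_j(t,u),$$

*where $s_j(t,u)$ depends on $\mathfrak q_0$ only through $t$ and $u$.*

*Proof.* The first equality follows by applying $\sigma_0$.

Since $\sigma_0$ fixes $f_4$, the field cut out by $f_4$ is Galois of degree 4 over the fixed field of $\sigma_0$. It is not cyclic, for otherwise $f_4$ would be ramified at the primes in $R_0$. The prime below $\mathfrak q_0$ is unramified in it, so has residue degree at most 2. This residue degree is already reached in $H$, whence $a_4=0$.

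Now let $j\in\{1,2,3\}$. Let $K$ be the fixed field of $\sigma_j$, and let $L/H$ be cut out by $f_0$ and $f_j$. As $\sigma_j$ interchanges these characters, $\mathrm{Gal}(L/K)$ is dihedral of order 8, with centre $\langle x_0+x_j\rangle$. Consider the problem of lifting $G_K\to\mathrm{Gal}(L/K)$ to the dihedral group of order 16. Its obstruction lies in $\mathrm{Br}(K)[2]$, so its local invariants, viewed in $\mathbb F_2$, have sum zero.

The preimage of each four-subgroup of $\mathrm{Gal}(L/K)$ is dihedral of order 8, and noncentral involutions lift to involutions. In particular, the restriction of the obstruction to $H$ is $f_0\cup f_j$. Only places ramified in $L/K$ can contribute to the sum, and they are of three kinds.

a) The place below $\mathfrak q_0$ and $\mathfrak q_j$ splits in $H$. It contributes the invariant of $f_0\cup f_j$ at $\mathfrak q_0$, which is $a_j$.

b) The places below $\Omega$ also split in $H$. The local components of $f_0$ and $f_j$ at $gw_0$ are determined by their values on $gt$ and $gu$. So the total contribution $s_j(t,u)$ of these places depends only on $t$ and $u$.

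c) Let $\mathfrak p\in R_j$. Since $L/H$ is unramified at $\mathfrak p$, an inertia group above $\mathfrak p$ in $L/K$ is generated by an involution $\iota\notin\mathrm{Gal}(L/H)$. The decomposition group lies in the centralizer $\langle\iota,x_0+x_j\rangle$. If $f_0(\mathrm{Frob}_{\mathfrak p})=0$, it equals $\langle\iota\rangle$, and the local problem is solvable. Otherwise it is the whole four-group. A local solution would then have nonabelian image of order 8 and a noncentral inertia group of order 2, which is impossible because inertia is normal. Thus $\mathfrak p$ contributes $f_0(\mathrm{Frob}_{\mathfrak p})$.

Adding the contributions and using (1) proves the lemma. □

**Proposition 1.** *Let $t,u\in\mathbb F_2^8$, where $t$ has an odd number of nonzero coordinates and $u=0$ in Case I. Let $y=\sum_{j=1}^3a_j(x_j+x_{-j})$ with arbitrary $a_j\in\mathbb F_2$. Then the primes $q$ having a divisor $\mathfrak q_0$ of type $(t,u,y)$ form a set of positive lower density. All of them are congruent to $3\bmod4$.*

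*Proof.* Let $\omega_1,\dots,\omega_m$ be the list consisting of the eight numbers $z^{-i}\eta$, of $\theta_1,\theta_2,\theta_3$, and in Case R of the eight numbers $z^{-i}\varpi$. By (1) and Lemma 2, having the given type amounts to conditions $[\omega_\nu/\mathfrak q_0]=e_\nu$ for certain $e_\nu\in\mathbb F_2$.

The $2m$ numbers $\omega_\nu$ and $\sigma_0\omega_\nu$ are independent modulo squares. Indeed, the 16 conjugates of $\eta$ form a basis of $E/E^2$, and the other numbers have odd valuation on pairwise disjoint nonempty sets of primes. Let $N$ be obtained from $H$ by adjoining their square roots. It is Galois over the fixed field $K$ of $\sigma_0$, and by independence $\sigma_0$ extends to an automorphism $\tau$ of $N$ with

$$\sqrt{\omega_\nu}\longmapsto\sqrt{\sigma_0\omega_\nu}\longmapsto(-1)^{e_\nu}\sqrt{\omega_\nu}.$$

By Chebotarev's theorem, a positive density of the degree one primes of $K$ lie below a prime of $N$ with Frobenius $\tau$. The corresponding prime $\mathfrak q_0$ of $H$ has Frobenius $\sigma_0$ over $\mathbb Q$ and Frobenius $\tau^2$ in $N/H$. Hence $[\omega_\nu/\mathfrak q_0]=e_\nu$ for all $\nu$.

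Finally, $[-1/q]=[N_{H/\mathbb Q}\,\eta/q]=\sum_i[\eta/\mathfrak q_i]=\sum_if_i(t)=1$. □

## 5. The Lower Central Series of $\mathrm{Gal}(k^\infty/H)$

Let $q$ be as in Proposition 1. Put $k=\mathbb{Q}(\sqrt{p_1p_2\ell q})$ in Case R and $k=\mathbb{Q}(\sqrt{-p_1p_2q})$ in Case I, and let $S=\Omega\cup\{\mathfrak q_0,\dots,\mathfrak q_7\}$.

The extension $Hk/k$ is unramified, and $Hk/H$ is ramified exactly at $S$. By Abhyankar's lemma, $k^\infty$ is therefore the maximal 2-extension of $H$ that is unramified outside $S$ and has inertia groups of order at most 2. Put

$$G=\mathrm{Gal}(k^\infty/k),\qquad U=U_1=\mathrm{Gal}(k^\infty/H),\qquad U_{n+1}=[U_n,U].$$

All subgroups are understood to be closed.

By Lemma 1, the $f_i$ form a basis of $\mathrm{Hom}(U,\mathbb F_2)$. So $U$ is generated by involutions $\xi_0,\dots,\xi_7$, where $\xi_i$ generates an inertia group above $\mathfrak q_i$. It follows that $U/U_2=M$, and that every $U_n/U_{n+1}$ is a finite elementary abelian group.

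For a quadratic form $Q$ on $M$, let $B_Q$ be its polar form. Let $W$ be the space of those $Q$ which satisfy

$$(2)\qquad Q(gx_0)=Q(gt)=B_Q(gx_0,gy)=B_Q(gt,gu)=0\qquad\text{for all }g\in D.$$

We write $Q(i,j)=B_Q(x_i,x_j)$. Since $Q(x_i)=0$, every $Q\in W$ equals $\sum_{i<j}Q(i,j)f_if_j$.

A homomorphism $\lambda:U_2/U_3\to\mathbb F_2$ defines a quadratic form $\xi U_2\mapsto\lambda(\xi^2)$ on $M$, with polar form $\lambda([\xi,\xi'])$. The next proposition is a variant of Koch's description of tame Galois groups by local relations [9].

**Proposition 2.** *This construction identifies $\mathrm{Hom}(U_2/U_3,\mathbb F_2)$ with $W$.*

*Proof.* The form determines $\lambda$, because commutators generate $U_2$. It satisfies (2), because the inertia groups at $S$ have order 2 and so are central in the decomposition groups.

Conversely, let $0\neq Q\in W$, and let $X$ be the central extension of $M$ by $\mathbb F_2$ with squaring map $Q$. We first lift $G_H\to M$ to $X$ locally. At $w\notin S$ there is an unramified lift $\psi_w$. At $w\in S$, condition (2) says that the preimage of the decomposition group is abelian and that the inertia generator lifts to an involution. This gives a lift if $w$ is real. It also gives one if $w$ is finite, since the local pro-2 Galois group is defined by the tame relation $\varphi\tau\varphi^{-1}=\tau^{Nw}$.

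By the Hasse principle for the Brauer group, there is a global lift $\psi:G_H\to X$. At each $w\notin S$ it differs from $\psi_w$ by a quadratic character, which is unramified for almost all $w$. By Lemma 1(2), we can twist $\psi$ so that it becomes unramified outside $S$. Its inertia groups at $S$ are generated by lifts of the elements $gx_0$ and $gt$, so they have order 2. Hence $\psi$ factors through $U$, and its restriction to $U_2$ is the required $\lambda$. □

This gives the lower bound for the length.

**Lemma 3.** *If $B_Q(x_0+x_4,\,x_j+x_{j+4})\neq0$ for some $Q\in W$ and some $j$, then $k^3\neq k^4$.*

*Proof.* Since $H\cap k=\mathbb Q$, the group $G$ maps onto $D$. As $D''=1$, we have $G''\subseteq U$. The extension $Hk/H$ corresponds to the character $\sum f_i$, so the image of $G\cap U$ in $M$ is $(z+1)M$.

Taking commutators with a lift of $z$ to $G$ shows that the image of $G'\cap U$ contains $(z+1)^2M$. Next, $G'$ contains a lift of $z^2\in D'$. So the image of $G''$ contains

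$$(z^2+1)(z+1)^2M=(z^4+1)M,$$

which is spanned by the $x_i+x_{i+4}$. By Proposition 2 and the hypothesis, $G''$ is not abelian. □

For the upper bound we study $U_3/U_4$. Let $V$ be the space of tuples $(Q;Q_0,\dots,Q_7)\in W^9$ such that, for distinct $i,j,m$,

$$(3)\qquad Q_i(i,j)=Q(i,j),\qquad Q_i(j,m)+Q_j(i,m)+Q_m(i,j)=0.$$

Comparing coefficients shows that (3) is equivalent to

$$(4)\qquad \partial Q=\sum_if_iQ_i$$

in the polynomial ring $\mathbb F_2[f_0,\dots,f_7]$, where $\partial$ is the derivation that squares each linear form. This is the Bockstein condition familiar from the cohomology of powerful groups, cf. [3]. Let $\pi:V\to W$ be the projection to $Q$.

**Lemma 4.** *Suppose that $\pi$ is injective. Then for every $n\geq2$, squaring induces a surjective homomorphism $U_n/U_{n+1}\to U_{n+1}/U_{n+2}$. The group $U_3$ is powerful and is generated by at most $\dim V$ elements.*

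*Proof.* Squaring induces a homomorphism because $U_{n+1}^2$ and $[U_n,U_n]$ lie in $U_{n+2}$.

Let $\lambda\in\mathrm{Hom}(U_3/U_4,\mathbb F_2)$. By Proposition 2, the homomorphisms $v\mapsto\lambda(v^2)$ and $v\mapsto\lambda([v,\xi_i])$ on $U_2/U_3$ correspond to forms $Q$ and $Q_i$ in $W$. The involution $\xi_i$ inverts $[\xi_i,\xi_j]$, so

$$[[\xi_i,\xi_j],\xi_i]=[\xi_i,\xi_j]^{-2}.$$

This is the first equation in (3), and the Hall–Witt identity gives the second. The $Q_i$ determine $\lambda$, so $\mathrm{Hom}(U_3/U_4,\mathbb F_2)$ embeds in $V$. As $\pi$ is injective, a $\lambda$ that vanishes on all squares is zero. This proves surjectivity for $n=2$.

For $n\geq3$, induction shows that $U_{n+1}/U_{n+2}$ is generated by the $[v^2,\xi]$ with $v\in U_{n-1}$ and $\xi\in U$. Now $[v^2,\xi]\equiv[v,\xi]^2$ modulo $U_{2n-1}\subseteq U_{n+2}$, which proves surjectivity in general.

Consequently, lifts of a basis of $U_3/U_4$ generate $U_3$, and their fourth powers generate $U_5$. Thus $[U_3,U_3]\subseteq U_5\subseteq U_3^4$, so $U_3$ is powerful. □

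To analyse $V$ we use the action of $z$ by shifting indices. Every nonzero $\mathbb F_2[\langle z\rangle]$-module has a nonzero fixed vector, so it suffices to test the injectivity of $\pi$ on fixed vectors. Denote the coefficients of a form in $W$ at

$$f_if_{i+1},\quad f_if_{i+2},\quad f_if_{i+3},\quad f_if_{i+4}\qquad\text{by}\qquad\alpha_i,\quad\beta_i,\quad\gamma_i,\quad\delta_i,$$

so that $\delta_{i+4}=\delta_i$.

In a fixed vector of $V$, the number $c_j=Q(i,i+j)$ is independent of $i$, and $Q_i(j,m)=Q_0(j-i,m-i)$. In terms of the coefficients of $Q_0$, the first equation in (3) becomes

$$(5)\qquad\alpha_0=\alpha_7=c_1,\qquad\beta_0=\beta_6=c_2,\qquad\gamma_0=\gamma_5=c_3,\qquad\delta_0=c_4 .$$

The second gives, among others, the following equations.

| | $\{i,j,m\}$ | equation |
|---|---|---|
| (a) | $\{0,1,2\}$ | $\alpha_1+\beta_7+\alpha_6=0$ |
| (b) | $\{0,1,3\}$ | $\beta_1+\gamma_7+\alpha_5=0$ |
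| (c) | $\{0,2,3\}$ | $\alpha_2+\gamma_6+\beta_5=0$ |
| (d) | $\{0,1,4\}$ | $\gamma_1+\delta_3+\alpha_4=0$ |
| (e) | $\{0,2,4\}$ | $\beta_2+\delta_2+\beta_4=0$ |
| (f) | $\{0,2,5\}$ | $\gamma_2+\gamma_3+\beta_3=0$ |

## 6. The Two Families

We now take $q$ with a divisor of the type listed in Table 1. By Proposition 1, these primes have positive lower density.

### 6.1. Real quadratic fields.

Here $t=x_7+x_0+x_1$, $u=x_0+x_4$ and $y=x_3+x_5$.

**Proposition 3.** *We have $\dim W=6$, and the hypothesis of Lemma 3 holds. The map $\pi$ is injective, and $\dim V\leq1$.*

*Proof.* The vectors $x_0,t,u,y$ are fixed by $\sigma_0$, so in (2) we need only take $g=z^i$. The conditions are

$$\gamma_i+\gamma_{i+5}=0,\qquad\alpha_{i-1}+\alpha_i+\beta_{i-1}=0,\qquad\alpha_{i-1}+\alpha_i+\delta_i+\gamma_{i+1}+\gamma_{i+4}=0.$$

They say that $\gamma_i=\gamma$ is constant and that

$$\beta_{i-1}=\delta_i=\alpha_{i-1}+\alpha_i .$$

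The requirement $\delta_{i+4}=\delta_i$ means that $\kappa=\alpha_i+\alpha_{i+4}$ is constant. So $\alpha_0,\alpha_1,\alpha_2,\alpha_3,\kappa,\gamma$ are free coordinates on $W$. The hypothesis of Lemma 3 holds because

$$B_Q(x_0+x_4,\,x_1+x_5)=\alpha_0+\gamma_5+\gamma_1+\alpha_4=\kappa .$$

Consider a fixed vector of $V$. Since $Q\in W$ is fixed, $c_2=c_4=0$. For the coefficients of $Q_0$, equation (5) then gives

$$\alpha_6=\alpha_7=\alpha_0=\alpha_1=c_1,\qquad\alpha_2=\alpha_3=\alpha_4=\alpha_5=c_1+\kappa,\qquad\gamma=c_3 .$$

In particular $\beta_1=\kappa$ and $\delta_3=0$. Equation (b) yields $c_1=c_3$, and then (d) yields $\kappa=0$. Thus $Q_0=Q$, so $\pi$ is injective. Moreover, $\pi(V)$ contains at most one nonzero fixed form, and this form has $\gamma=1$.

If $\dim V\geq2$, that form would lie in $(z+1)W$, since $z+1$ is nilpotent on $\pi(V)$ with one-dimensional kernel. But $\gamma$ vanishes on $(z+1)W$. □

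*Proof of Theorem 1.* Lemma 3 gives $k^3\neq k^4$. By Lemma 4, the group $C=U_3$ is procyclic and $U_4=C^2$. Being an open abelian subgroup of $G$, the group $C$ is the 2-class group of its fixed field. Hence $C$ is finite, and so is $G$.

We show that $U_2$ is abelian. Since $\mathrm{Aut}(C)$ is abelian, $U_2=U'$ centralizes $C$. The group $U_2/C$ has rank 6, and squaring maps it onto $C/C^2$. So it has a basis represented by elements $v_0,\dots,v_5$ with $C=\langle v_0^2\rangle$ and $v_i^2\in C^2$ for $i\geq1$. After multiplying by elements of $C$, we may assume that $v_1,\dots,v_5$ are involutions.

Let $i\geq1$ and $\xi\in U$. Then $[v_i,\xi]\in C$, and $v_i[v_i,\xi]$ is an involution, so $[v_i,\xi]^2=1$. The elements of order at most 2 in $C$ are central in $U$. Hence $\xi\mapsto[v_i,\xi]$ is a homomorphism into an abelian group, and it is trivial on $U_2$. So $v_1,\dots,v_5$ are central in $U_2$, and

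$$U_2=\langle v_0\rangle\times\dots\times\langle v_5\rangle\simeq(2^n,2,2,2,2,2).$$

Now $G''\subseteq U$ gives $G'''\subseteq U_2$. Thus $G'''$ is abelian, and $k^4=k^\infty$. Finally $(k^\infty:k)=\frac12\cdot16\cdot2^8\cdot2^{5+n}=2^{16+n}$. □

### 6.2. Imaginary quadratic fields.

Here $t=x_0+x_1+x_4$, $u=0$ and $y=x_1+x_2+x_6+x_7$.

**Proposition 4.** *We have $\dim W=10$, and the hypothesis of Lemma 3 holds. The map $\pi$ is injective, and $\dim V\leq4$.*

*Proof.* The orbit of $t$ consists of the vectors $x_i+x_{i\pm1}+x_{i+4}$. So (2) reads

$$\alpha_i+\delta_i+\gamma_{i+1}=0,\qquad\alpha_{i-1}+\delta_i+\gamma_{i+4}=0,\qquad\alpha_i+\alpha_{i-1}+\beta_i+\beta_{i-2}=0.$$

Put $b_i=\beta_{i-1}$. The third equation says that $\alpha_i+b_i+b_{i+1}$ is a constant $e$. The sum of the first two then says that $\gamma_i+b_i+b_{i+3}$ is a constant $e'$. Thus $W$ consists of the forms $(b;e,e')$, with $b\in\mathbb F_2^8$ and $e,e'\in\mathbb F_2$ arbitrary, given by

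$$\alpha_i=b_i+b_{i+1}+e,\quad\beta_i=b_{i+1},\quad\gamma_i=b_i+b_{i+3}+e',\quad\delta_i=b_i+b_{i+4}+e+e'.$$

The element $z$ shifts $b$ and fixes $e$ and $e'$. The hypothesis of Lemma 3 holds because

$$B_Q(x_0+x_4,\,x_2+x_6)=b_1+b_3+b_5+b_7 .$$

Consider a fixed vector of $V$, and write $Q_0=(b;e,e')$. Since $Q\in W$ is fixed, $c_4=c_1+c_3$. Equation (5) gives

$$b_1=b_7=c_2,\quad b_3=b_5,\quad c_1=b_0+b_1+e,\quad c_3=b_0+b_3+e',\quad b_0+b_4=b_1+b_3 .$$

Equations (b) and (c) give $b_6=b_2=b_1+b_3+e+e'$. Then (a) gives $b_0=0$, (e) gives $e=e'$, and (f) gives $b_4=0$. Therefore

$$b=(0,c_2,0,c_2,0,c_2,0,c_2),\qquad e=e'=c_1+c_2,\qquad c_1=c_3 .$$

So $Q$ determines $Q_0$, and $\pi$ is injective. The equality $c_1=c_3$ also shows:

$$(6)\qquad\text{no form }(0;e,e')\text{ with }e\neq e'\text{ lies in }\pi(V).$$

To bound the dimension, put

$$A=f_0+f_1+f_2+f_3,\qquad A'=f_4+f_5+f_6+f_7,\qquad g_i=f_i+f_{i+4}.$$

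The forms $g_0g_2$ and $g_1g_3$ lie in $W$; they have alternating $b$ and $e=e'=1$. So does

$$Q^*=AA'+g_1g_2=(b^*;1,0),\qquad b^*=(1,0,0,1,1,0,0,1).$$

We have

$$\partial Q^*=(A+A')\,Q^*+g_1\cdot g_0g_2+g_2\cdot g_1g_3,$$

so $Q^*\in\pi(V)$ by (4).

Let $Y\subseteq\pi(V)$ be the hyperplane $e=e'$. No form in $Y$ has $b=b^*$, since adding $Q^*$ to it would contradict (6). The submodules of $\mathbb F_2^8$ under $z$ are the kernels of the powers of $z+1$, and $(z+1)^3b^*=0$. Hence the image of $Y$ under $(b;e,e')\mapsto b$ has dimension at most 2. The kernel has dimension at most 1. Thus $\dim Y\leq3$ and $\dim V\leq4$. □

*Proof of Theorem 2.* Assertion (1) follows from Lemma 3.

A powerful pro-2 group on $m$ generators is 2-adic analytic of dimension at most $m$, see [6]. So by Lemma 4, the group $\Gamma=\mathrm{Gal}(k^\infty/\mathbb Q)$ is analytic of dimension at most 4. Its Lie algebra $\mathfrak g$ is perfect, because every open subgroup of $G$ has finite abelianization.

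Suppose that $\Gamma$ is infinite. A Levi factor of $\mathfrak g$ then has dimension 3, and a radical of dimension 1 would be an abelian direct summand. So $\mathfrak g$ is a form of $\mathfrak{sl}_2$, and the adjoint action gives a homomorphism

$$r:G_{\mathbb Q}\longrightarrow\Gamma\longrightarrow\mathrm{PGL}_2(\overline{\mathbb Q}_2)$$

with Zariski dense image, unramified at the primes not dividing $p_1p_2q$. The conjugates of $t$ span $M$, so the complex conjugations generate the open subgroup $U$. Therefore $r$ is nontrivial on complex conjugation.

By Tate's theorem $H^2(G_{\mathbb Q},\mathbb Q_2/\mathbb Z_2)=0$, see [20, §6]. Hence $r$ lifts to a continuous homomorphism $\rho:G_{\mathbb Q}\to\mu\cdot\mathrm{SL}_2(\overline{\mathbb Q}_2)$, where $\mu\ni-1$ is a finite group of scalars. This $\rho$ is irreducible and has infinite image. It is odd, since complex conjugation maps to a nonscalar involution.

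At every prime not dividing $p_1p_2q$, and in particular at 2, the inertia group maps into $\mu$. The image of $\rho$ has an open normal subgroup that meets $\mu$ trivially, and its fixed field is ramified at only finitely many primes. So $\rho$ is unramified at almost all primes. This proves (2). □

## References

[1] L. Bartholdi, M. R. Bush, *Maximal unramified 3-extensions of imaginary quadratic fields and $\mathrm{SL}_2(\mathbb Z_3)$*, J. Number Theory 124 (2007), 159–166.

[2] E. Benjamin, F. Lemmermeyer, C. Snyder, *Imaginary quadratic fields with $\mathrm{Cl}_2(k)\simeq(2,2,2)$*, J. Number Theory 103 (2003), 38–70.

[3] W. Browder, J. Pakianathan, *Cohomology of uniformly powerful $p$-groups*, Trans. Amer. Math. Soc. 352 (2000), 2659–2688.

[4] M. R. Bush, *Computation of Galois groups associated to the 2-class towers of some quadratic fields*, J. Number Theory 100 (2003), 313–325.

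[5] M. R. Bush, D. C. Mayer, *3-class field towers of exact length 3*, J. Number Theory 147 (2015), 766–777.

[6] J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, *Analytic pro-$p$ groups*, 2nd ed., Cambridge University Press, 1999.

[7] J. B. Friedlander, H. Iwaniec, B. Mazur, K. Rubin, *The spin of prime ideals*, Invent. Math. 193 (2013), 697–749.

[8] E. S. Golod, I. R. Shafarevich, *On the class field tower*, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261–272.

[9] H. Koch, *Galois theory of $p$-extensions*, Springer, 2002.

[10] Y. Luo, *On Boston's unramified conjecture for $\mathrm{GL}_2$ and McLeman's $(3,3)$-conjecture*, arXiv:2609.37252.

[11] D. C. Mayer, *Recent progress in determining $p$-class field towers*, arXiv:1605.09617.

[12] D. C. Mayer, *Extremal root paths of Schur $\sigma$-groups and first 3-class field towers with four stages*, arXiv:2004.05103.

[13] H. Nover, *Computation of Galois groups associated to the 2-class towers of some imaginary quadratic fields with 2-class group $C_2\times C_2\times C_2$*, J. Number Theory 129 (2009), 231–245.

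[14] OpenAI, *Unrestricted pro-modularity at the prime two*, preprint, October 2026, github.com/openai/math.

[15] M. Ozaki, *Construction of maximal unramified $p$-extensions with prescribed Galois groups*, Invent. Math. 183 (2011), 649–680.

[16] L. Pan, *On locally analytic vectors of the completed cohomology of modular curves*, Forum Math. Pi 10 (2022), e7.

[17] V. Paškūnas, S.-N. Tung, *Finiteness properties of the category of mod $p$ representations of $\mathrm{GL}_2(\mathbb Q_p)$*, Forum Math. Sigma 9 (2021), e80.

[18] B. Schmithals, *Konstruktion imaginärquadratischer Körper mit unendlichem Klassenkörperturm*, Arch. Math. 34 (1980), 307–312.

[19] R. Schoof, *Infinite class field towers of quadratic fields*, J. Reine Angew. Math. 372 (1986), 209–220.

[20] J.-P. Serre, *Modular forms of weight one and Galois representations*, in: Algebraic Number Fields (Durham 1975), Academic Press, 1977, 193–268.
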